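\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fe{\mathfrak e}
\def\fs{\mathfrak s}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Phase-Field Model of Cell Motility: Traveling Waves in 2D and Spontaneous Onset of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the phase-field model of a crawling cell studied by Berlyand, Potomkin and Rybalko produces spontaneous steady motion in two dimensions. The model couples a volume preserving Allen--Cahn equation with an equation for the orientation of actin filaments. Its traveling waves had been constructed only in 1D and for the formal sharp interface limit. We work on a torus, with a small interface width $\ve$ and an asymmetric potential. The round cell is nonlinearly stable below a threshold value of the coupling parameter and unstable above it. Suppose that an explicit constant is positive, as it is for steep potentials. Then, slightly above the threshold, all solutions starting near the round cell, apart from a set of codimension two, converge to traveling waves with nonzero velocity. For every fixed coupling above the limiting threshold we also construct waves with speed of order one, and we prove that these are unstable for small $\ve$.
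\end{abstract}

\end{frontmatter}

\section{Introduction}

A keratocyte on a flat substrate can stay round and motionless, or it can polarize without any external cue and crawl with a fixed shape and speed \cite{Ker}. A model accounts for this behavior if its resting state loses stability at some parameter value and nearby solutions then settle into steady motion. We prove both statements for a two-dimensional phase-field model.

The model is the reduction, introduced in \cite{BPR1,BPR2}, of the system of Ziebert, Swaminathan and Aranson \cite{ZSA}:
\begin{align}
\partial_t\rho&=\Delta\rho-\ve^{-2}W'(\rho)-P\cdot\nabla\rho+\lambda(t),\qquad
\lambda(t)=\frac1{|\Omega|}\int_\Omega\bigl(\ve^{-2}W'(\rho)+P\cdot\nabla\rho\bigr)\,dx,\label{eq1}\\
\partial_tP&=\ve\Delta P-\ve^{-1}P-\beta\nabla\rho.\label{eq2}
\end{align}
The cell is the region where $\rho\approx1$, the vector field $P$ describes its actin network, and $\beta\ge0$ measures polymerization and adhesion. The mass $\int_\Omega\rho$ is conserved. Since a wall would stop the cell, we take $\Omega=\R^2/(L\mathbb Z)^2$; periodic conditions are also used in the simulations \cite{BM}. The potential $W$ is smooth and positive on $(0,1)$, with $W=W'=0$ and $W''>0$ at $0$ and $1$.

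Berlyand, Potomkin and Rybalko \cite{BPR1,BPR2} constructed traveling waves in 1D for asymmetric potentials. In 2D they formally derived the sharp interface limit (SIL)
\begin{equation}\label{SIL}
V=\kappa+\beta\phi(V)-\Lambda(t),
\end{equation}
where $V$ is the inward normal velocity of the membrane, $\kappa$ is its curvature, and $\phi$ is defined in \eqref{phi}. They also predicted that a round cell becomes unstable for large $\beta$. Equation \eqref{SIL} has no moving waves for small $\beta$ \cite{MBRZ}. Mizuhara and Zhang \cite{MZ} found moving waves of \eqref{SIL} for asymmetric $\phi$ and observed numerically that they are unstable. Bolle and Mizuhara \cite{BM} simulated \eqref{eq1}--\eqref{eq2} with a symmetric potential, saw steady motion disappear as $\ve$ decreases, and asked for a rigorous bifurcation analysis. To our knowledge, no traveling wave of the 2D system has been constructed before. Bifurcation of traveling waves is known for free boundary models of motility \cite{BFR,RB,AMM,BKL}, and their linear stability is studied in \cite{RB}. The related drift bifurcation of spots in reaction-diffusion systems is analyzed in \cite{Pis,EMN,HS}.

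The SIL cannot decide what happens at the onset of motion. Its linearization at a circle of radius $R$ reads $(1-\beta\phi'(0))h_t=h_{ss}+h/R^2$ for perturbations of zero mean. At $\beta_c=1/\phi'(0)$ all angular modes degenerate at once, and beyond $\beta_c$ the equation is backward parabolic. We show that for $\ve>0$ the delayed response of the actin field damps every deformation of the cell at the threshold, so that only its velocity becomes unstable. We use the expansions and spectral estimates developed for the Allen--Cahn equation in \cite{Che,MS,CHL}. The idea of reducing an eigenvalue problem to the interface goes back to \cite{NF}, and the velocity serves as a center manifold coordinate as in \cite{EMN}.

We first construct a family of approximate solutions (Section \ref{s2}) and reduce the linearized system to the membrane (Section \ref{s3}). Next we obtain traveling waves for every $\beta>\beta_c$ and prove their instability (Theorem \ref{t1}). Then we find the exact stability threshold $\beta_\ve=\beta_c+O(\ve)$ of the resting cell (Theorem \ref{t2}). Finally we prove our main result, Theorem \ref{t3}: if the constant $\beta_2$ in \eqref{beta2} is positive, then just above $\beta_\ve$ a perturbed round cell starts to move and converges to a traveling wave.

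\section{Steady motion in the sharp interface limit and approximate solutions}\label{s2}

Let $\theta$ be the increasing solution of $\theta''=W'(\theta)$ with $\theta(-\infty)=0$, $\theta(0)=1/2$, $\theta(+\infty)=1$. Put $f=\theta'$ and $c_0=\int f^2dz$. For $V\in\R$ and $\Re\mu>-1$ define
\begin{equation}\label{phi}
\psi_V=-(1-\partial_z^2-V\partial_z)^{-1}f,\qquad
\phi(V)=\frac1{c_0}\int f^2\psi_V\,dz,\qquad
G_V(\mu)=\frac1{c_0}\int f^2(1+\mu-\partial_z^2-V\partial_z)^{-1}\psi_V'\,dz .
\end{equation}
The function $\phi$ is smooth and bounded, and $\phi'(V)=G_V(0)$. In the notation of \cite{BPR1}, $\Phi_\beta=c_0\beta\phi$. We write $G=G_0$, and when $\phi'(0)>0$ we set
\begin{equation}\label{beta2}
\beta_c=1/\phi'(0),\qquad \beta_2=-\beta_c^2\,\phi'''(0)/8 .
\end{equation}
The asymmetry we need is that the potential barrier is steeper on the side of the cell.

\begin{definition}
The potential $W$ is \emph{skew} if $W'$ has exactly one zero in $(0,1)$, and $W'(a)+W'(b)<0$ whenever $0<a<b<1$ and $W(a)=W(b)$.
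\end{definition}

\begin{lemma}\label{l1}
{\rm(i)} If $W$ is skew, then $G(\mu)=\int_0^\infty e^{-\mu r}m(r)\,dr$ with $0<m(r)\le Ce^{-r}$. In particular $\phi'(0)>0$, $G'<0$ on $[0,\infty)$, and for every $M$
\begin{equation}\label{damp}
\Re\bigl(G(0)-G(\mu)\bigr)\ge c_M(\Re\mu+|\mu|^2)\quad\text{if }\Re\mu\ge0,\ |\mu|\le M,\qquad c_M>0.
\end{equation}
{\rm(ii)} If $W$ is skew, so is $AW$ for $A>0$. For $AW$ we have $\beta_2>0$ if $A$ is large and $\beta_2<0$ if $A$ is small.

\noindent{\rm(iii)} The potential $W=\frac14\rho^2(1-\rho)^2(1+\rho^2)$ of \cite{BPR1} is skew.
\end{lemma}

\begin{proof}
(i) Put $K_0(\xi)=\int f^2(y+\xi)f(y)\,dy$ and $K(\xi)=K_0(\xi)-K_0(-\xi)$. Since $f^2=2W(\theta)$ and $f'=W'(\theta)$, the set $\{f>t\}$ is an interval $(a_t,b_t)$ with $0<f'(a_t)<-f'(b_t)$. Its midpoint $x_t$ therefore increases with $t$. The length of $(a_t-\xi,b_t-\xi)\cap(a_s,b_s)$ equals $T_{st}(\xi-x_t+x_s)$, where $T_{st}=T_{ts}$ is even and nonincreasing on $[0,\infty)$. Writing $f$ and $f^2$ as integrals over level sets and symmetrizing in $(s,t)$, we get
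\[
K(\xi)=\iint(t-s)\bigl[T_{st}(\xi-x_t+x_s)-T_{st}(\xi+x_t-x_s)\bigr]\,ds\,dt\ge0\qquad(\xi>0).
\]
Moreover $K'(0)=0$ and $K'''(0)=-2\int(f')^3dz=2\int\bigl(f'(b_t)^2-f'(a_t)^2\bigr)dt>0$, so $K\not\equiv0$. Express both resolvents in \eqref{phi} through the heat kernel $H_s$. This gives the representation of $G$, with
\[
c_0m(r)=-\int_r^\infty e^{-s}\int f^2\,(H_s*f')\,dz\,ds=-\int_r^\infty e^{-s}\int_0^\infty H_s'(\xi)K(\xi)\,d\xi\,ds .
\]
The first expression is $O(e^{-r})$ and the second is positive. Finally, $\Re(1-e^{-\mu r})$ is nonnegative for $\Re\mu\ge0$, and it is at least $c(\Re\mu+|\mu|^2)$ for $r\in[1/M,2/M]$, $|\mu|\le M$. This gives \eqref{damp}.

(ii) The Green function of $1-\partial_z^2-V\partial_z$ is $e^{-V\xi/2-\varkappa|\xi|}/(2\varkappa)$, where $\varkappa=(1+V^2/4)^{1/2}$. Hence
\[
\phi(V)-\phi(-V)=\frac1{c_0\varkappa}\int_0^\infty\sinh\frac{V\xi}2\,e^{-\varkappa\xi}K(\xi)\,d\xi,\qquad
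\phi'''(0)=\frac1{16c_0}\int_0^\infty\xi e^{-\xi}(\xi^2-3\xi-3)K(\xi)\,d\xi .
\]
Passing to $AW$ replaces $K(\xi)$ by $AK(\sqrt A\,\xi)$. As $A\to\infty$, the last integral tends to $-3\int_0^\infty\xi K\,d\xi<0$. As $A\to0$, it is asymptotic to $48A^{5/2}K'''(0)>0$.

(iii) Let $F=2\sqrt W=\rho(1-\rho)q$ with $q=(1+\rho^2)^{1/2}$. Then $(\log F)''\le-7$ on $(0,1)$, so $F$ has one critical point there. If $F(a)=F(b)$ and $a<b$, then $a+b>1$, because $q$ increases. On $[0,1]$,
\[
F'''=-6\rho q^{-1}+3(1-2\rho)q^{-3}-3\rho^2(1-\rho)q^{-5}\le3-7\rho .
\]
Therefore $(b-a)\bigl(F'(a)+F'(b)\bigr)=\int_a^b(\rho-a)(b-\rho)F'''d\rho<0$.
\end{proof}

To construct waves we allow different velocities in the two equations. Given $U\in\R^2$ and constants $\Lambda,\beta$, we look for $\rho$, $P$ and $\tilde U\in\R^2$ such that
\begin{equation}\label{aux}
-\Delta\rho+\ve^{-2}W'(\rho)+(P-\tilde U)\cdot\nabla\rho=c_0\Lambda/\ve,\qquad
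BP+\ve\beta\nabla\rho=0,\qquad B:=1-\ve^2\Delta-\ve U\cdot\nabla .
\end{equation}
If $\tilde U=U$, then $(\rho,P)(x-Ut)$ solves \eqref{eq1}--\eqref{eq2}.

A strictly convex curve is parametrized by arc length $s$ or by the angle $\alpha$ of its inward normal $\nu=-(\cos\alpha,\sin\alpha)$. Thus $d\alpha=\kappa\,ds$, the unit tangent is $\tau=-\nu_\alpha$, and the support function $p$ satisfies $p+p_{\alpha\alpha}=1/\kappa$. The formal limit of \eqref{aux} is
\begin{equation}\label{lim}
\kappa=\Lambda+\tilde U\cdot\nu-\beta\phi(U\cdot\nu).
\end{equation}

\begin{lemma}\label{l2}
For each $\varpi=(U,\ell,\beta)$ with $\ell>0$ there are unique $\Lambda$, $\tilde U=\tilde U_0$, and a strictly convex closed curve $\Gamma_0=\partial\omega_0$ of length $\ell$ with $\int p\,\nu\,d\alpha=0$, which satisfy \eqref{lim}. They depend smoothly on $\varpi$, and
\begin{equation}\label{bounds}
2|\tilde U_0|\le\bar\kappa,\qquad\kappa\le\bar\kappa,\qquad\text{where }\bar\kappa=4\pi/\ell+4|\beta|\sup|\phi| .
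\end{equation}
If $U=Se$ with $|e|=1$, then $\tilde U_0=\tilde S_0e$, and locally uniformly in $(\ell,\beta)$
\begin{equation}\label{cubic}
\tilde S_0=\beta\phi'(0)S+\tfrac18\beta\phi'''(0)S^3+O(S^5).
\end{equation}
\end{lemma}

\begin{proof}
Regard \eqref{lim} as the definition of a function $\kappa(\alpha)$. We need $\kappa>0$, $\int\kappa^{-1}\nu\,d\alpha=0$ and $\int\kappa^{-1}d\alpha=\ell$. These are the equations for a critical point of $\int\log\kappa\,d\alpha-\ell\Lambda$ on the convex set $\{(\Lambda,\tilde U):\kappa>0\}$. This function has negative definite Hessian, and it tends to $-\infty$ at infinity because $|\tilde U|\le\Lambda+|\beta|\sup|\phi|$ on the set. At a boundary point $\int\kappa^{-1}d\alpha=\infty$, so the inward derivative is $+\infty$. Hence there is exactly one critical point, and it depends smoothly on $\varpi$. Dividing \eqref{lim} by $\kappa$ and integrating gives $\Lambda\le2\pi/\ell+|\beta|\sup|\phi|$, and \eqref{bounds} follows.

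By uniqueness, $\tilde U_0$ is parallel to $e$, $\tilde S_0$ is odd in $S$, and $\Lambda$ is even in $S$. Let $\kappa_\pm$ be the even and odd parts of $\kappa$ under $\nu\mapsto-\nu$. The closing condition reads $\int(e\cdot\nu)\kappa_-(\kappa_+^2-\kappa_-^2)^{-1}d\alpha=0$, where $\kappa_+^2-\kappa_-^2=(2\pi/\ell)^2+O(S^2)$ and
\[
\kappa_-=(\tilde S_0-\beta\phi'(0)S)\,e\cdot\nu-\tfrac16\beta\phi'''(0)S^3(e\cdot\nu)^3+O(S^5).
\]
Since $\int\cos^4\alpha\,d\alpha=\frac34\int\cos^2\alpha\,d\alpha$, we obtain \eqref{cubic}.
\end{proof}

From now on $\varpi$ ranges over a compact set $\mathcal P$ for which the curves $\Gamma_0$ lie in the disc $|x|<L/2$, and $\Lambda=\Lambda(\varpi)$. Constants $c,C>0$ do not depend on $\ve$ or $\varpi$. Near a curve $\Gamma$ close to $\Gamma_0$ we use $s$ and the signed distance $d$, positive inside. These are coordinates in a tube $|d|\le4d_0$ contained in the disc. We put $z=d/\ve$, $j=1-\kappa d$, $V=U\cdot\nu$, and fix a cutoff $\chi(d)$ equal to $1$ for $|d|\le d_0$ and to $0$ for $|d|\ge2d_0$.

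The symbol $\cO(\ve^i)$ denotes a function supported in $|d|\le2d_0$ which, together with its derivatives in $z$ and $s$, is bounded by $C\ve^{i-1/2}e^{-c|z|}$. Its $L^2$ norm on each normal line is $O(\ve^i)$.

\begin{lemma}\label{l3}
For every $n$ there are a curve $\Gamma$, a vector $\tilde U^a$ and functions $\rho^a,P^a$ which solve \eqref{aux} up to an error $O(\ve^n)$ in $C^{10}(\Omega\times\mathcal P)$ and have the following properties.

\noindent{\rm(i)} The support function of $\Gamma$, the vector $\tilde U^a$ and the mass $\int\rho^a$ differ by $O(\ve)$ from those of the limit problem, namely $p$, $\tilde U_0$ and $|\omega_0|$. The same holds for their derivatives in $\alpha$ and $\varpi$.

\noindent{\rm(ii)} Outside the tube $|d|<2d_0$ we have $P^a=0$, and $\rho^a$ equals constants $\rho_+=1+O(\ve)$ inside and $\rho_-=O(\ve)$ outside the cell. In the tube $\rho^a=\theta(z)+O(\ve)$, $P^a=\beta\psi_V(z)\nu+O(\ve)$, and
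\begin{equation}\label{ZY}
\begin{aligned}
Z&:=\ve^{1/2}\partial_d\rho^a=\ve^{-1/2}\chi f+\cO(\ve),&\ve^{1/2}\partial_s\rho^a&=\cO(\ve^2),\\
Y&:=\ve^{1/2}\partial_dP^a=\ve^{-1/2}\chi\beta\psi_V'\nu+\cO(\ve),&\ve^{1/2}\partial_sP^a&=\cO(\ve).
\end{aligned}
\end{equation}
{\rm(iii)} The construction commutes with rotations and reflections. In particular, it is radial if $U=0$.
\end{lemma}

\begin{proof}
First take an arbitrary $\tilde U$ and an arbitrary smooth strictly convex curve with support function $p$. We have
\[
\ve\nabla=\nu\partial_z+\ve j^{-1}\tau\partial_s,\qquad\ve^2\Delta=\partial_z^2-\ve\kappa j^{-1}\partial_z+\ve^2(j^{-1}\partial_s)^2 .
\]
Multiply the first equation in \eqref{aux} by $\ve^2$ and add $\sum_{i\ge1}\ve^iE_{i-1}(s)f(z)$ to its right side. Insert $\rho=\theta+\sum_{i\ge1}\ve^i\rho_i(z,s)$ and $P=\beta\psi_V\nu+\sum_{i\ge1}\ve^iP_i(z,s)$. The terms of order $\ve^0$ cancel, and those of order $\ve^i$ give
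\[
(-\partial_z^2+W''(\theta))\rho_i=E_{i-1}f+R_i,\qquad(1-\partial_z^2-V\partial_z)P_i=-\beta\,\partial_z\rho_i\,\nu+\hat R_i,
\]
where $R_i,\hat R_i$ involve only earlier terms. Choose $E_{i-1}$ to make the first right side orthogonal to $f$. Then there is a unique bounded solution with $\rho_i(0,s)=0$, see \cite{MS,CHL}. By induction, as $z\to\pm\infty$ the function $\rho_i$ tends to constants independent of $s$ and $P_i$ tends to zero, exponentially and with all derivatives. Each $E_i$ is a smooth function of $\alpha$, $\tilde U$, $\varpi$ and finitely many derivatives of $p$. Since $R_1=(\tilde U\cdot\nu-\kappa-\beta\psi_V)f+c_0\Lambda$,
\[
E_0=(p+p_{\alpha\alpha})^{-1}-\tilde U\cdot\nu+\beta\phi(U\cdot\nu)-\Lambda .
\]

Now we choose $p$ and $\tilde U$. The function $E_0$ vanishes at the solution from Lemma \ref{l2}, and its linearization there is $(\dot p,\dot U)\mapsto-\kappa^2(\dot p+\dot p_{\alpha\alpha})-\dot U\cdot\nu$. The matrix $\int\kappa^{-2}\nu\otimes\nu\,d\alpha$ is positive definite. Hence this linearization maps smooth pairs with $\int\dot p\,\nu\,d\alpha=0$ bijectively onto smooth functions. We can therefore solve $\sum\ve^iE_i=0$ by formal power series for $p$ and $\tilde U$, with coefficients smooth in $(\alpha,\varpi)$.

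Truncate all series at order $N$. Use $\chi$ to join $\rho$ and $P$ to their limits at $z=\pm\infty$, which creates an exponentially small error. The total error is $O(\ve^{N-2})$, and each derivative in $x$ or $\varpi$ costs at most one power of $\ve$. Take $N$ large. Properties (i)--(iii) are immediate from the construction; for the mass, integrate in the variables $(z,s)$.
\end{proof}

We call a quantity \emph{negligible}, and write $O(\ve^*)$, if it is $O(\ve^{n-C})$ with $C$ independent of $n$. Only finitely many such losses occur below, and $n$ is fixed once, sufficiently large.

\section{Reduction of the linearized system to the interface}\label{s3}

Put $\mathcal A=-\Delta+\ve^{-2}W''(\rho)+(P-\tilde U)\cdot\nabla$. For a traveling wave, the eigenvalue problem in the moving frame, with eigenvalue $\sigma=\mu/\ve$, is
\begin{equation}\label{eig}
\sigma u+\mathcal Au+Q\cdot\nabla\rho=\eta,\qquad(\mu+B)Q+\ve\beta\nabla u=0,\qquad\int_\Omega u=0,
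\end{equation}
where the constant $\eta$ is the variation of $\lambda$. We first study these operators with the coefficients $\rho^a,P^a,\tilde U^a$.

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and let $|\cdot|_0$, $|\cdot|_1$ be the norms of $L^2(\Gamma)$, $H^1(\Gamma)$. Put $\|w\|_\ve^2=\|\nabla w\|^2+\ve^{-2}\|w\|^2$. For $\Re\mu\ge-1/2$ the symbol of $\mu+B$ has real part at least $1/2+\ve^2|\xi|^2$. So $Q=Q_\mu u:=-\ve\beta(\mu+B)^{-1}\nabla u$, and $\|Q_\mu u\|\le C\|u\|$ uniformly in $\mu$. Define
\[
\fe(u,v)=\int\nabla u\cdot\nabla\bar v+\ve^{-2}W''(\rho)u\bar v,\qquad
\fa_\mu(u,v)=\fe(u,v)+\int\Bigl(\frac\mu\ve u+(P-\tilde U)\cdot\nabla u+Q_\mu u\cdot\nabla\rho\Bigr)\bar v .
\]
Let $X$ consist of those $w\in H^1(\Omega)$ that are $L^2$-orthogonal to $h(s)Z$ for all $h$. Every $u\in H^1(\Omega)$ splits uniquely as $u=hZ+w$ with $h\in H^1(\Gamma)$ and $w\in X$.

\begin{lemma}\label{l4}
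Fix $M$, and let $\Re\mu\ge-1/2$, $|\mu|\le M$. For small $\ve$ and all $u\in H^1(\Omega)$, $w\in X$, $h,g\in H^1(\Gamma)$,
\begin{gather}
\fe(u,u)\ge-C\ve^{-1}\|u\|^2,\qquad\fe(w,w)\ge c\|w\|_\ve^2,\qquad\fa_\mu(w,w)=\fe(w,w)(1+O(\ve)),\label{coer}\\
|\fa_\mu(w,gZ)|\le C(|g|_0+\ve|g|_1)\|w\|_\ve,\qquad|\fa_\mu(hZ,w)|\le C(|\mu|\,|h|_0+\ve|h|_1)\|w\|_\ve.\label{off}
\end{gather}
Define $w[h]\in X$ by $\fa_\mu(hZ+w[h],v)=0$ for all $v\in X$, and put $\fs_\mu(h,g)=\fa_\mu(hZ+w[h],gZ)$. Then $\fs_\mu$ is holomorphic in $\mu$, and
\begin{equation}\label{schur}
\frac{\fs_\mu(h,g)}{c_0}=\int_\Gamma\Bigl(-\kappa^2(h_{\alpha\alpha}+h)+\frac\mu\ve\bigl(1-\beta G_V(\mu)\bigr)h\Bigr)\bar g\,ds+O(\ve+|\mu|)\,|h|_1|g|_1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: coercivity} (cf.\ \cite{Che}). Take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|d|\le2d_0$ and $\chi_1=0$ for $|d|\ge3d_0$. On the support of $\chi_2$ we have $W''(\rho)\ge c$. With $\tilde u=j^{1/2}\chi_1u$ this gives
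\[
\fe(u,u)\ge\iint\bigl(|\partial_d\tilde u|^2+\ve^{-2}W''(\theta)|\tilde u|^2\bigr)\,dd\,ds+c\ve^{-2}\|\chi_2u\|^2-C\ve^{-1}\|u\|^2 .
\]
The operator $-\partial_z^2+W''(\theta)$ is nonnegative, and $0$ is an isolated simple eigenvalue with eigenfunction $f$. This proves the first bound. If $u=w\in X$, then by \eqref{ZY} the component of $\tilde u$ along $f$ has relative size $O(\ve)$ on each normal line. So $\fe(w,w)\ge c\ve^{-2}\|w\|^2$. Combined with $\fe(w,w)\ge\|\nabla w\|^2-C\ve^{-2}\|w\|^2$, this proves the second bound. The other terms of $\fa_\mu(w,w)$ are $O(\ve)\|w\|_\ve^2$, since $|\nabla\rho|\le C/\ve$.

\emph{Step 2: the bounds \eqref{off}.} We may assume that $h,g$ are smooth. Primes on $h,g,\kappa$ denote $\partial_s$. We write $\cO(\ve^i)[h]$ for $\cO(\ve^i)h+\cO(\ve^i)h'+\cO(\ve^i)h''$. Integration by parts gives
\begin{equation}\label{ibp}
\Bigl|\int\cO(\ve^i)[h]\,\bar v\Bigr|\le C\ve^i|h|_1\bigl(\|v\|+\|\partial_sv\|\bigr),
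\end{equation}
the last norm being taken over the tube. By \eqref{ZY},
\[
(-\Delta+\ve^{-2}W''(\rho))(gZ)=-g''Z+\cO(\ve^{-1})g+\cO(\ve)[g],
\]
and $g''Z$ is orthogonal to $X$. The remaining terms of $\fa_\mu(w,gZ)$ are at most $C|g|_0\|w\|_\ve$. This proves the first bound.

For the second bound we use translation invariance. Let $\Xi=h\nu$, so that $hZ=\ve^{1/2}\Xi\cdot\nabla\rho$ and $hY=\ve^{1/2}(\Xi\cdot\nabla)P$. Differentiate \eqref{aux} in $x_i$, multiply by $\Xi_i$ and sum over $i$. Up to negligible terms,
\begin{align*}
\mathcal A(hZ)+hY\cdot\nabla\rho&=\ve^{1/2}\bigl(-\Delta\Xi_i-2\nabla\Xi_i\cdot\nabla+(P-\tilde U)\cdot\nabla\Xi_i\bigr)\partial_i\rho,\\
B(hY)+\ve\beta\nabla(hZ)&=\ve^{1/2}\bigl(-\ve^2\Delta\Xi_i-2\ve^2\nabla\Xi_i\cdot\nabla-\ve U\cdot\nabla\Xi_i\bigr)\partial_iP+\ve^{3/2}\beta\,\partial_i\rho\,\nabla\Xi_i .
\end{align*}
Here $\nabla\Xi_i=j^{-1}\partial_s\Xi_i\,\tau$ is tangential, $\partial_s\Xi=h'\nu-\kappa h\tau$, and $P\cdot\tau=O(\ve)$. Hence \eqref{ZY} yields
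\begin{equation}\label{id1}
\mathcal A(hZ)+hY\cdot\nabla\rho=-\bigl(h''+\kappa^2h+(\tilde U\cdot\tau)h'\bigr)Z+\cO(\ve)[h],
\end{equation}
and, for $\hat Q=Q_\mu(hZ)-hY$,
\begin{equation}\label{id2}
(\mu+B)\hat Q=-\mu hY+\ve h'\bigl((U\cdot\tau)Y-\beta Z\tau\bigr)+\cO(\ve^2)[h].
\end{equation}
Testing \eqref{id2} with $\hat Q$ and using \eqref{ibp}, we find
\begin{equation}\label{Qhat}
\|\hat Q\|+\ve\|\nabla\hat Q\|\le C(|\mu|\,|h|_0+\ve|h|_1).
\end{equation}
Now $\fa_\mu(hZ,v)$ is the pairing with $v$ of the sum of \eqref{id1}, $(\mu/\ve)hZ$ and $\hat Q\cdot\nabla\rho$. For $v\in X$ the explicit multiples of $Z$ drop out, and \eqref{ibp}, \eqref{Qhat} give the second bound.

\emph{Step 3: the reduced form.} By \eqref{coer} and \eqref{off}, $w[h]$ exists, is holomorphic in $\mu$, and satisfies
\begin{equation}\label{wh}
\|w[h]\|_\ve\le C(|\mu|\,|h|_0+\ve|h|_1).
\end{equation}
Its contribution to $\fs_\mu$ is within the error in \eqref{schur}. To compute $\fa_\mu(hZ,gZ)$ we use \eqref{id1} and the fact that $\int Z^2j\,dd=c_0+O(\ve)$ in $C^1(\Gamma)$. Only the term with $\hat Q$ needs a further argument.

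Let $\zeta=(1+\mu-\partial_z^2+V\partial_z)^{-1}f^2$ and $T=\ve^{-1/2}\chi\zeta\bar g\nu$, so that $\int\zeta\psi_V'\,dz=c_0G_V(\mu)$. For the transpose $B^t$ of $B$,
\[
(\mu+B^t)T=\ve\bar gZ\nabla\rho+\cO(\ve)\bar g+\cO(\ve)\bar g'+\cO(\ve^2)[\bar g].
\]
Multiply \eqref{id2} by $T/\ve$ and integrate. Using \eqref{ibp}, \eqref{Qhat} and $T\cdot\tau=0$, we get
\[
\int\hat Q\cdot\nabla\rho\;\bar gZ=c_0\beta\int_\Gamma G_V(\mu)\Bigl(-\frac\mu\ve h+(U\cdot\tau)h'\Bigr)\bar g\,ds+O(\ve+|\mu|)|h|_1|g|_1 .
\]
The total coefficient of $h'$ is thus $-(\tilde U-\beta G_V(\mu)U)\cdot\tau$. By differentiating \eqref{lim} we see that it equals $\kappa'/\kappa+O(\ve+|\mu|)$. Since $h''-(\kappa'/\kappa)h'=\kappa^2h_{\alpha\alpha}$, formula \eqref{schur} follows.
\end{proof}

Let $\mathbb D$ be the symmetry group of the square. It acts on $\Omega$, on $U$ and on pairs $(\rho,P)$.

\begin{proposition}\label{p1}
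For small $\ve$ there is a smooth $\mathbb D$-equivariant family of solutions $(\rho,P,\tilde U_\ve)$ of \eqref{aux}, $\varpi\in\mathcal P$. It differs from the approximate solution by $O(\ve^*)$ in $C^5(\mathcal P;H^4\times H^4\times\R^2)$. In particular,
\begin{equation}\label{conv}
\tilde U_\ve=\tilde U_0+O(\ve),\qquad\int_\Omega\rho=|\omega_0|+O(\ve)\qquad\text{in }C^5(\mathcal P).
\end{equation}
\end{proposition}

\begin{proof}
Add to \eqref{aux} the condition $\int(\rho-\rho^a)\nabla\rho^a=0$ and linearize, writing the variation of $\tilde U$ as $\ve^{1/2}\dot U$. Eliminate $Q$, and then eliminate $w$ by Lemma \ref{l4} with $\mu=0$. Since $\ve^{1/2}\nabla\rho^a=Z\nu+\cO(\ve^2)$, what remains is an $O(\ve)$ perturbation of $c_0$ times the operator
\[
(h,\dot U)\mapsto\Bigl(-\kappa^2(h_{\alpha\alpha}+h)-\dot U\cdot\nu,\ \int_\Gamma h\nu\,ds\Bigr),\qquad H^1\times\R^2\to H^{-1}\times\R^2 .
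\]
This operator is Fredholm of index zero. For an element of its kernel, testing with $\kappa^{-2}\dot U\cdot\nu\,d\alpha$ gives $\dot U=0$. Then $h=e\cdot\nu$ for some vector $e$, and the second component gives $e=0$. So the operator is invertible, uniformly on $\mathcal P$.

By elliptic regularity, the inverse of the full linearization has norm $O(\ve^{-C})$ from $H^2$ to $H^4$. The derivatives of the nonlinear map up to order six, in the unknowns and in $\varpi$, are also $O(\ve^{-C})$ near the approximate solution. These exponents do not depend on $n$, while the residual is $O(\ve^n)$. The contraction principle gives a locally unique solution, and implicit differentiation gives the bounds on its derivatives. Equivariance follows from uniqueness.
\end{proof}

Passing to the exact solution changes $\fa_\mu(u,v)$ by $O(\ve^*)\|u\|_{H^1}\|v\|_{H^1}$. Hence Lemma \ref{l4} remains true with the same $Z$ and $X$, and $w[h]$ and $\fs_\mu$ change negligibly.

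Stability always refers to perturbations in $H^2(\Omega)$ that preserve the mass, and it is understood modulo translations. Near the translates of a wave $(\rho_*,P_*)$, write a solution $\Psi=(\rho,P)$ as $\Psi(t,x)=\hat\Psi(t,x-x_0(t))$, where $\hat\Psi$ lies in the slice $\int(\hat\rho-\rho_*)\nabla\rho_*=0$. This condition determines $\dot x_0$ as a smooth function of $\hat\Psi$. The added term $\dot x_0\cdot\nabla\hat\Psi$ is of first order. So $\hat\Psi$ solves a semilinear parabolic equation with a smooth nonlinearity from $H^2$ to $H^1$, and traveling waves are its equilibria. The spectrum of its linearization consists of the eigenvalues of \eqref{eig}, with the two translation modes removed. By \cite[\S5.1]{Hen}, the wave is exponentially stable if these eigenvalues all have negative real parts, and it is unstable if one of them has positive real part.

\section{Traveling wave solutions in 2D}\label{s4}

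By \eqref{cubic}, the response $\tilde U$ exceeds a small imposed velocity $U$ when $\beta>\beta_c$. By \eqref{bounds}, it is smaller than a large one. The two must agree somewhere in between.

\begin{theorem}\label{t1}
Let $\phi'(0)>0$, $\beta>\beta_c$ and $R>0$, and let $L$ be sufficiently large. There are $0<S_1<S_2$ such that for all small $\ve$ the system \eqref{eq1}--\eqref{eq2} has a traveling wave of mass $\pi R^2$ with speed in $[S_1,S_2]$. Along subsequences, its phase field converges in $L^1$ to the indicator function of a smooth strictly convex domain whose boundary is a traveling wave of \eqref{SIL}.

Given any $\sigma_0>0$, for small $\ve$ the linearization at this wave has a real eigenvalue greater than $\sigma_0$. In particular, the wave is unstable.
\end{theorem}

\begin{proof}
Let $U=Se_1$. By reflection symmetry, $\tilde U_\ve=\tilde S_\ve e_1$. Put $\ell_1=\pi R$, and let $\bar\kappa$ be the constant in \eqref{bounds} for $\ell=\ell_1$. For $\ell=\ell_1$ the isoperimetric inequality gives $|\omega_0|<\pi R^2$. For $\ell\ge\ell_1$ the domain $\omega_0$ contains a disc of radius $1/\bar\kappa$, by Blaschke's rolling theorem. Hence $|\omega_0|\ge\ell/(2\bar\kappa)$, and there is $\ell_2>\ell_1$ such that $|\omega_0|>\pi R^2$ for $\ell=\ell_2$ and all $S$.

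For $\ell\in[\ell_1,\ell_2]$ we have $\tilde S_0<S$ at $S=S_2:=\bar\kappa$, and $\tilde S_0>S$ at a small $S=S_1$. If $L>\ell_2$, all these curves lie in the disc $|x|<L/2$. By \eqref{conv}, the four strict inequalities persist for small $\ve$. The Poincar\'e--Miranda theorem gives a point of $[S_1,S_2]\times[\ell_1,\ell_2]$ at which $\tilde S_\ve=S$ and $\int\rho=\pi R^2$. This is the required wave. Convergence follows from Lemma \ref{l3}.

It suffices to prove the last claim along a subsequence on which $(S,\ell)$ converges. Restrict \eqref{eig} to functions $u$ that are odd in $x_2$. Then $\eta=0$ and the mass constraint is automatic. So $\sigma$ is an eigenvalue if $\fs_{\ve\sigma}$ has a kernel among odd functions $h$. Replace $g$ by $g/\kappa$ in \eqref{schur}. For bounded $\sigma$ the resulting operator converges, in the norm of maps from $H_0^1(0,\pi)$ to $H^{-1}(0,\pi)$, to a constant multiple of
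\[
\mathcal T_\sigma=-\partial_\alpha^2-1+\sigma q,\qquad q=\kappa^{-2}\bigl(1-\beta\phi'(V)\bigr).
\]
The weight $q$ is negative near $\alpha=\pi/2$, where $V=0$. Hence each of the simple Dirichlet eigenvalues $\lambda_i(\sigma)$ of $\mathcal T_\sigma$ tends to $-\infty$ as $\sigma\to+\infty$. For large $i$ we have $\lambda_i>0$ on $[0,\sigma_0]$, so $\lambda_i(\sigma_i)=0$ for some $\sigma_i>\sigma_0$. If $h$ is the corresponding normalized eigenfunction, then
\[
\lambda_i'(\sigma_i)=\int_0^\pi qh^2d\alpha=-\sigma_i^{-1}\int_0^\pi(h_\alpha^2-h^2)\,d\alpha<0 .
\]
Near $\sigma_i$, eliminate the orthogonal complement of $h$. The equation $\mathcal T_\sigma\tilde h=0$ becomes a real scalar equation whose left side changes sign at $\sigma_i$. The same elimination applies to $\fs_{\ve\sigma}$ for small $\ve$, and the change of sign persists. This gives a real eigenvalue near $\sigma_i$.
\end{proof}

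\section{Stability of the resting cell}\label{s5}

For a circle of radius $R$, formula \eqref{schur} suggests the dispersion relation
\[
\mu\bigl(1-\beta G(\mu)\bigr)+\ve(k^2-1)/R^2=0
\]
for the angular mode $k\ne0$. At $\beta=\beta_c$ and fixed $k\ge2$, its small roots have imaginary parts of order $\ve^{1/2}$ and negative real parts of order $\ve$. The error in \eqref{schur} is large enough to change the sign of these real parts. We show that it does not, because its main part is the same for all modes and can be absorbed into the threshold.

\begin{theorem}\label{t2}
Let $W$ be skew, $L>2R>0$ and $\bar\beta>\beta_c$. For small $\ve$ there is a smooth family $\Psi_\beta$, $0\le\beta\le\bar\beta$, of $\mathbb D$-invariant steady states of \eqref{eq1}--\eqref{eq2} with mass $\pi R^2$. Their phase fields converge in $L^1$ to the indicator function of the disc of radius $R$. There is $\beta_\ve=\beta_c+O(\ve)$ such that:

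\noindent{\rm(i)} $\Psi_\beta$ is exponentially stable for $\beta<\beta_\ve$ and unstable for $\beta>\beta_\ve$.

\noindent{\rm(ii)} At $\beta=\beta_\ve$ the only eigenvalue with $\Re\sigma\ge0$ is $0$. It has geometric multiplicity two and algebraic multiplicity four. For $\beta$ near $\beta_\ve$ it splits into the two translation modes and a real double eigenvalue $\sigma_*(\beta)$, with $\sigma_*'(\beta_\ve)>0$.
\end{theorem}

\begin{proof}
At $U=0$ we have $|\omega_0|=\ell^2/4\pi$. By \eqref{conv}, the equation $\int\rho=\pi R^2$ determines $\ell=\ell_\ve(U,\beta)$ for $U$ in a fixed neighborhood of $0$. From now on we make this choice of $\ell$. Equivariance gives $\tilde U_\ve=0$ at $U=0$, which defines $\Psi_\beta$. It also gives $\partial_U\tilde U_\ve=\gamma_\ve(\beta)I$ at $U=0$. By \eqref{cubic} and \eqref{conv}, $\gamma_\ve=\beta\phi'(0)+O(\ve)$ in $C^1$. We define $\beta_\ve$ as the unique root of $\gamma_\ve(\beta)=1$. Note that $\Gamma$ is now a circle of radius $R+O(\ve)$.

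\emph{Step 1: a bound on the eigenvalues.} Let $u$ solve \eqref{eig} with $\Re\mu\ge0$. Since $\int u=0$, we have $\fa_\mu(u,u)=0$. The real part of this identity gives $\|\nabla u\|\le C\ve^{-1}\|u\|$. Therefore $|\fe(u,u)+\mu\ve^{-1}\|u\|^2|\le C\ve^{-1}\|u\|^2$, and the first bound in \eqref{coer} implies $|\mu|\le M$ with $M$ independent of $\ve$. Increase $M$ so that $\bar\beta G(M)<1/2$. Put $\mathcal H=\{\Re\mu\ge0,\ |\mu|\le M\}$. Steps 2 and 3 hold on the larger set $\Re\mu\ge-1/2$, $|\mu|\le M+1$.

\emph{Step 2: separation of variables.} Up to negligible errors we may use the radial coefficients $\rho^a,P^a$. We have $Q_\mu u=\nabla\varphi$, where $(1+\mu-\ve^2\Delta)\varphi=-\ve\beta u$. Consider the same problem on the annulus $|d|<4d_0$, with Dirichlet conditions for $u$ and $\varphi$, and mark the corresponding objects by a hat. The proofs of \eqref{coer} and of the first bound in \eqref{off} apply without change.

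For $u=hZ+w[h]$ on the torus, in the region $|d|>2d_0$ we have
\[
(W''(\rho_\pm)+\ve\mu-\ve^2\Delta)u=0,\qquad(1+\mu-\ve^2\Delta)\varphi=-\ve\beta u .
\]
Each application of the Caccioppoli inequality on a smaller region gains a factor $\ve$. So $u$ and $\varphi$ are $O(\ve^*)|h|_1$ in $H^1(\{|d|>3d_0\})$. After a radial cutoff they solve the problem on the annulus with a negligible error. By coercivity,
\begin{equation}\label{loc}
\|w[h]-\hat w[h]\|_\ve=O(\ve^*)|h|_1,\qquad\fs_\mu(h,g)-\hat\fs_\mu(h,g)=O(\ve^*)|h|_1|g|_1 .
\end{equation}
The form $\hat\fs_\mu$ is diagonal in the Fourier basis. Define $D_k=D_{-k}$ by $\hat\fs_\mu(e^{ik\alpha},e^{ik\alpha})=c_0|\Gamma|\ve^{-1}D_k(\mu)$.

\emph{Step 3: the symbols.} Put $t_k=\ve(k^2-1)/R^2$. We claim that, uniformly in $k\ge1$,
\begin{equation}\label{symb}
D_k=\mu a(\mu)+t_kb_k(\mu)+O(\ve^*),\qquad a=1-\beta G+O(\ve),\qquad b_k=1+O(\ve),
\end{equation}
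where $a,b_k$ are holomorphic and real for real $\mu$, and $b_1=1$.

By \eqref{schur}, both $D_0$ and $D_1$ equal $\mu(1-\beta G)+O(\ve)$. The function $Z\cos\alpha=-\ve^{1/2}\partial_1\rho^a$ is a null vector of $\fa_0$ up to a negligible error, so $D_1(0)=O(\ve^*)$. Put $a=(D_1-D_1(0))/\mu$. The maximum principle gives the estimate for $a$.

For $k\ge2$ and radial $u,v$, let $\fa^k(u,v)=\hat\fa_\mu(ue^{ik\alpha},ve^{ik\alpha})$. Let $\varphi_ke^{ik\alpha}$ be the potential associated with $ue^{ik\alpha}$; then $\|\varphi_k\|\le C\ve\|u\|$. The difference $\varphi_k-\varphi_1$ solves the equation of mode one with right side $-\ve^2(k^2-1)r^{-2}\varphi_k$, where $r=|x|$. So $\|\partial_r(\varphi_k-\varphi_1)\|\le C\ve^2(k^2-1)\|u\|$, and
\begin{equation}\label{diff}
(\fa^k-\fa^1)(u,v)=(k^2-1)\Bigl(\int r^{-2}u\bar v\,dx+O(\ve)\|u\|\,\|v\|\Bigr).
\end{equation}
Write $\hat w[e^{ik\alpha}]=w_ke^{ik\alpha}$. By \eqref{wh} and \eqref{loc}, $(k+\ve^{-1})\|w_k\|\le C(1+\ve k)$, that is, $\|w_k\|\le C\ve$. Let $w^*\in\hat X$ be the radial solution of $\fa^1(v,Z+w^*)=0$ for all radial $v\in\hat X$. The first bound in \eqref{off} gives $\|w^*\|\le C\ve$. From the definitions,
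\[
c_0|\Gamma|\ve^{-1}(D_k-D_1)=(\fa^k-\fa^1)(Z+w_k,Z+w^*).
\]
By \eqref{diff}, the right side is $c_0|\Gamma|(k^2-1)R^{-2}(1+O(\ve))$. This proves \eqref{symb}.

\emph{Step 4: the modes $|k|\ge2$.} Assume that $a(0)\ge-\ve^3$. The function $e=a/b_k-(1-\beta G)$ is holomorphic, real on the real axis, and $O(\ve)$. Since $e'(0)$ is real, Cauchy's estimates give $|\Re e(\mu)-e(0)|\le C\ve(\Re\mu+|\mu|^2)$ on $\mathcal H$. For $\beta\ge\beta_c/2$ this error is absorbed by \eqref{damp}. For $\beta\le\beta_c/2$ we simply have $\Re(a/b_k)\ge1/3$. In both cases
\begin{equation}\label{pos}
\Re(a/b_k)\ge c|\mu|^2-2\ve^3\quad\text{on }\mathcal H,\qquad k\ge1 .
\end{equation}
Let $k\ge2$. If $|\mu|\le c_1t_k$ with a small constant $c_1$, then $|D_k|\ge t_k/2$. If $\mu\in\mathcal H$ and $|\mu|>c_1t_k\ge c\ve$, then
\[
|D_k/b_k|\ge|\mu|\Re\bigl(a/b_k+t_k/\mu\bigr)-O(\ve^*)\ge c|\mu|^3 .
\]
Hence $|D_k|\ge c\ve^3k^2$ on $\mathcal H$. The same bound holds on the disc $|\mu|\le\ve^{5/4}$, without any assumption on $a(0)$. By \eqref{loc}, on these sets the block of $\fs_\mu$ formed by the modes $|k|\ge2$ has an inverse of norm $O(\ve^{-C})$ from $H^{-1}$ to $H^1$.

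\emph{Step 5: even eigenfunctions.} The problem \eqref{eig} splits according to the parity of $u$ under $x\mapsto-x$. Let $u$ be even, $\mu\in\mathcal H$ and $a(0)\ge-\ve^3$. Define $w_\circ\in X$ by $\fa_\mu(w_\circ,v)=\int\bar v$ for $v\in X$. Coercivity gives $\|w_\circ\|_\ve\le C\ve$. Testing with a fixed bump function supported outside the tube gives $\|w_\circ\|_\ve\ge c\ve$. By \eqref{coer}, $\int w_\circ=\ve^2(b+O(\ve))$, where $b=\ve^{-2}\fe(w_\circ,w_\circ)\in[c,C]$.

We have $u=hZ+w[h]+\eta w_\circ$, where $h$ contains only even modes and
\begin{equation}\label{even}
\fs_\mu(h,g)=\eta\Bigl(\int\bar gZ-\fa_\mu(w_\circ,gZ)\Bigr)\ \text{ for all }g,\qquad\int(hZ+w[h])+\eta\int w_\circ=0 .
\end{equation}
Let $h_0$ be the mean of $h$ and $\eta_0=\ve^{3/2}\eta$. Note that $\int Z=\ve^{1/2}(|\Gamma|+O(\ve))$, whereas $\fa_\mu(w_\circ,Z)$ and $\int w[1]$ are $O(\ve)$. Taking $g=1$ and using \eqref{loc}, we obtain
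\[
c_0D_0h_0-(1+o(1))\eta_0=O(\ve^*)|h|_1,\qquad(|\Gamma|+o(1))h_0+(b+o(1))\eta_0=O(\ve^*)|h|_1 .
\]
The determinant is $c_0b\bigl(\mu(1-\beta G)+t\bigr)+o(1)$, where $t=|\Gamma|/(c_0b)\in[c,C]$. If $\beta\le\beta_c$, the expression in parentheses does not vanish on $\mathcal H$, because $\Re(1-\beta G+t/\mu)>0$ for $\mu\neq0$. By compactness it is bounded away from zero, also for $\beta\le\beta_c+O(\ve)$. This covers our range of $\beta$. So $h_0$ and $\eta$ are $O(\ve^*)|h|_1$. By \eqref{even} and Step 4, the other modes of $h$ are $O(\ve^*)|h|_1$ too. Therefore $h=0$, $\eta=0$ and $u=0$.

\emph{Step 6: odd eigenfunctions.} Here $\eta=0$, and the mass constraint is automatic. The space splits into two sectors, which are exchanged by the reflection $x_1\leftrightarrow x_2$. Consider the sector in which $u$ is odd in $x_1$ and even in $x_2$. It corresponds to the modes $\cos k\alpha$ with $k$ odd.

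Wherever Step 4 applies, eliminate the modes $k\ge3$. This leaves a scalar holomorphic function $D(\mu)=\mu a(\mu)+O(\ve^*)$, which is real for real $\mu$. Eliminating a holomorphically invertible block preserves multiplicities \cite{GS}. So the eigenvalues in this sector are the zeros of $D$; each has geometric multiplicity one and algebraic multiplicity equal to the order of the zero. Translation invariance gives $D(0)=0$. Hence $D=\mu\tilde a(\mu)$ with $\tilde a=a+O(\ve^*)$. We claim that for all $\beta\in[0,\bar\beta]$
\begin{equation}\label{link}
\tilde a(0)=(1-\gamma_\ve(\beta))(1+O(\ve)).
\end{equation}

Let $u_0$ and $u_0^*$ be the right and left null vectors of $\fa_0$ in the sector, normalized so that the coefficient of $Z\cos\alpha$ is one. By \eqref{off} and Step 4, both equal $Z\cos\alpha+O(\ve)$ in $L^2$. The vector $u_0$ is a multiple of $\partial_1\rho$. The formula for the derivative of a Schur complement gives
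\[
\tfrac12c_0|\Gamma|\,D'(0)=\ve\,\partial_\mu\fa_\mu(u_0,u_0^*)\big|_{\mu=0}.
\]
Now differentiate \eqref{aux} in $U_1$ at $U=0$, and denote this derivative by a dot. Since $\Lambda$ is even in $U$,
\[
\mathcal A\dot\rho+\dot P\cdot\nabla\rho=\gamma_\ve\partial_1\rho,\qquad\dot P=Q_0\dot\rho+\ve B^{-1}\partial_1P .
\]
We also have $\partial_\mu Q_\mu(\partial_1\rho)|_{\mu=0}=-B^{-1}\partial_1P$. Therefore
\[
\fa_0(\dot\rho,v)=\ve\,\partial_\mu\fa_\mu(\partial_1\rho,v)\big|_{\mu=0}-(1-\gamma_\ve)\int\partial_1\rho\,\bar v .
\]
For $v=u_0^*$ the left side vanishes. Since $\int u_0\bar u_0^*=\frac12c_0|\Gamma|(1+O(\ve))$, we obtain \eqref{link}.

\emph{Step 7: conclusion.} By \eqref{link}, $\tilde a(0)$ is comparable to $\beta_\ve-\beta$ and has the same sign.

Suppose first that $\beta\le\beta_\ve+\ve^4$. Then $a(0)\ge-\ve^3$, and Steps 4--6 apply on $\mathcal H$. By \eqref{pos} with $k=1$, the function $\tilde a$ has no zeros in $\mathcal H$ outside the disc $|\mu|\le\frac12\ve^{5/4}$. If $\beta\le\beta_c/2$, it has none in this disc either. Otherwise $\tilde a'=-\beta G'(0)+O(\ve)$ on the disc, and $G'(0)<0$. So $\tilde a$ is injective there and has at most one zero $\mu_*$. This zero is simple and real, and it has the sign of $\beta-\beta_\ve$. For $|\beta-\beta_\ve|\le\ve^4$ it exists, depends smoothly on $\beta$, and is comparable to $\beta-\beta_\ve$. With $\sigma_*=\mu_*/\ve$, this proves (ii), and it proves (i) in the present range of $\beta$.

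Suppose now that $\beta>\beta_\ve+\ve^4$. Then $a(0)\le-c\ve^4$, $a(M)>0$, and $c\le a'\le C$ on $[0,M]$. So $a$ has a zero $\mu_0\ge c\ve^4$. For real $\mu$ with $|\mu-\mu_0|\le\ve^5$, formula \eqref{symb} gives $D_k\ge t_k/2$ for $k\ge2$. The elimination in Step 6 is therefore valid on this interval. At its endpoints $\mu a$ has opposite signs and modulus at least $c\ve^9$. Hence $D$ has a positive zero, and $\Psi_\beta$ is unstable.
\end{proof}

\begin{remark}
If $W(\rho)=W(1-\rho)$, then $G\equiv0$ and $a=1+O(\ve)$. The argument used above for $\beta\le\beta_c/2$ then shows that the round cell is stable for every fixed $\beta$ once $\ve$ is small. Some asymmetry is thus necessary for spontaneous motion in this regime.
\end{remark}

\section{Onset of steady motion}\label{s6}

We now describe the dynamics near the threshold. By Lemma \ref{l1}, the hypotheses of part (ii) below hold for $W=\frac A4\rho^2(1-\rho)^2(1+\rho^2)$ with $A$ large, and those of part (iii) hold with $A$ small.

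\begin{theorem}\label{t3}
Let $W$ be skew, $\beta_2\ne0$, $L>2R$, and let $\ve$ be sufficiently small.

\noindent{\rm(i)} For $e=(1,0)$ and for $e=(1,1)/\sqrt2$, a smooth branch of traveling waves of mass $\pi R^2$ and velocity $Se$ bifurcates from $\Psi_{\beta_\ve}$. It exists for $|S|\le S_0$, with $S_0$ independent of $\ve$, and along it
\[
\beta=\beta_\ve+(\beta_2+O(\ve))S^2+O(S^4).
\]

\noindent{\rm(ii)} Let $\beta_2>0$. There are $\delta_\ve>0$ and an $H^2$-neighborhood $\mathcal N_\ve$ of $\Psi_{\beta_\ve}$, in the set of states of mass $\pi R^2$, with the following properties for $\beta_\ve<\beta<\beta_\ve+\delta_\ve$. Every solution $\Psi$ of \eqref{eq1}--\eqref{eq2} that starts in $\mathcal N_\ve$ is global. There are a path $x_0(t)$ and a solution of the form $\Psi_\infty(x-U_\infty t)$ such that
\[
\|\Psi(t,\cdot+x_0(t))-\Psi_\infty\|_{H^2}\to0,\qquad\dot x_0(t)\to U_\infty\qquad(t\to\infty).
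\]
Unless the initial state lies in a nowhere dense set, formed by the translates of a Lipschitz graph of codimension two in the slice, we have
\begin{equation}\label{speed}
|U_\infty|^2=\frac{\beta-\beta_\ve}{\beta_2}\,(1+O(\ve))>0 .
\end{equation}
Modulo translations, these moving waves lie on an asymptotically stable invariant closed curve, and at least one of them is stable.

\noindent{\rm(iii)} Let $\beta_2<0$. Then the waves in {\rm(i)} with sufficiently small $S\ne0$ are unstable. For $\beta\ge\beta_\ve$ close to $\beta_\ve$ there is no moving wave near $\Psi_{\beta_\ve}$.
\end{theorem}

\begin{proof}
(i) Both directions are axes of reflections in $\mathbb D$. So for $U=Se$ we have $\tilde U_\ve=\tilde S_\ve(S,\beta)e$, with $\tilde S_\ve$ odd in $S$. By \eqref{cubic} and \eqref{conv}, the even function $\tilde S_\ve/S$ is $O(\ve)$-close in $C^4$ to a function of the form $\beta\phi'(0)+\frac18\beta\phi'''(0)S^2+O(S^4)$. It equals $\gamma_\ve(\beta)$ at $S=0$. Solving $\tilde S_\ve/S=1$ for $\beta$ gives (i).

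For (ii) and (iii), fix $\ve$ and consider the equation on the slice through $\Psi_{\beta_\ve}$. It is $\mathbb D$-equivariant. The slice contains every $\Psi_\beta$, by parity. By Theorem \ref{t2}, at $\beta_\ve$ the linearization has a two-dimensional kernel, zero is a semisimple eigenvalue, and the rest of the spectrum lies in a half-plane $\Re\sigma\le-c_\ve<0$.

We use the center manifold theorem in the following form \cite{Hen,HI,CLL}. For $\beta$ near $\beta_\ve$ there is a locally invariant, $\mathbb D$-invariant two-dimensional manifold, which at $\beta_\ve$ is tangent to the kernel. It has any prescribed finite smoothness, jointly with $\beta$, and it contains all nearby equilibria. A neighborhood of $\Psi_{\beta_\ve}$ is continuously foliated by Lipschitz graphs over the stable subspace. Each solution approaches exponentially the solution on the manifold through the base point of its leaf, as long as the latter stays near $\Psi_{\beta_\ve}$.

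The velocity $U=\dot x_0$ is an equivariant coordinate on this manifold. Indeed, a vector of the kernel on which the differential of $\dot x_0$ vanishes solves \eqref{eig} with $\sigma=0$. By Theorem \ref{t2}(ii) it is a translation mode, and so it is zero, since it is tangent to the slice. By equivariance, the reduced equation has the form
\[
\dot U=\sigma_*(\beta)U+N(U)+O\bigl(|\beta-\beta_\ve||U|^3+|U|^5\bigr),\qquad
N(U)=\bigl(n_1U_1^3+n_2U_1U_2^2,\ n_1U_2^3+n_2U_1^2U_2\bigr).
\]
The waves in (i), translated into the slice, are equilibria with $U=Se$. Comparing terms of order $S^3$, we find $e\cdot N(e)=-\sigma_*'(\beta_\ve)(\beta_2+O(\ve))$ for both directions $e$. The two values of $e\cdot N(e)$ are $n_1$ and $(n_1+n_2)/2$. Therefore
\begin{equation}\label{nf}
\dot U=\sigma_*'(\beta_\ve)\bigl[(\beta-\beta_\ve-\beta_2|U|^2)U+O(\ve)(|\beta-\beta_\ve|+|U|^2)|U|\bigr].
\end{equation}
This holds, with the corresponding bound for the derivative in $U$, for $|U|\le r_\ve$ and $|\beta-\beta_\ve|\le\delta_\ve$, provided that $r_\ve$ and $\delta_\ve$ are small.

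Let $\beta_2<0$. By \eqref{nf}, $U\cdot\dot U>0$ for $\beta\ge\beta_\ve$ and $U\ne0$, so there are no moving waves. At the waves in (i), the linearization of \eqref{nf} in the direction $e$ is $\sigma_*'(\beta_\ve)(2|\beta_2|+O(\ve))S^2>0$. This proves (iii).

Let $\beta_2>0$ and $\beta>\beta_\ve$. Put $U=((\beta-\beta_\ve)/\beta_2)^{1/2}y$, and decrease $\delta_\ve$ so that $|y|\le2$ implies $|U|<r_\ve/2$. Where $|y|\ge2$ and $|U|\le r_\ve$, the quantity $|U|$ strictly decreases. So solutions starting in a small neighborhood $\mathcal N_\ve$, independent of $\beta$, stay near the translates of $\Psi_{\beta_\ve}$ for all time. After a rescaling of time, \eqref{nf} becomes
\[
\dot y=(1-|y|^2)y+O(\ve)\quad\text{in }C^1(\{|y|\le2\}),
\]
and the error vanishes at $y=0$. Thus every nonzero orbit enters and stays in an $O(\ve)$-neighborhood of the unit circle.

For the unperturbed equation this circle is normally hyperbolic and attracting. By the persistence theorem \cite{HPS}, there is a unique nearby invariant $C^1$ curve. It is a graph over the unit circle and is asymptotically stable, and each nearby orbit converges to an orbit on it. By uniqueness the curve is $\mathbb D$-invariant. Hence the polar angle on it obeys an equation $\dot\vartheta=F(\vartheta)$ with $F$ odd and periodic. Such an $F$ equals $-\mathcal E'$ for a periodic function $\mathcal E$. Consequently every orbit on the curve converges to an equilibrium, and a global minimizer of $\mathcal E$ is a stable equilibrium. All these equilibria are traveling waves that satisfy \eqref{speed}.

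The foliation transfers convergence and stability from the center manifold to the full equation. The only solutions in the slice that converge to the resting cell are those on the leaf through $U=0$, which is a Lipschitz graph of codimension two. This proves (ii).
\end{proof}

\begin{remark}
Stable motion is an effect of the positive width of the membrane. Let $\beta_2>0$, and fix a small $S\ne0$ on the branch with $e=(1,0)$. Then $\beta$ tends to a limit greater than $\beta_c$ as $\ve\to0$, and the proof of Theorem \ref{t1} shows that this wave is unstable for small $\ve$. This is consistent with the loss of steady motion near the SIL reported in \cite{MZ,BM}. We have not estimated $\delta_\ve$, and we have not determined the sign of $\beta_2$ for the potential in Lemma \ref{l1}(iii) itself, that is, for $A=1$. Theorems \ref{t1} and \ref{t2} apply to that potential regardless of this sign.
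\end{remark}

\end{document}
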